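# A commutator proof of Roe's localization theorem for the coarse index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roe proved that if the curvature term of a Dirac operator on a complete manifold is uniformly positive outside a subset $Z$, then the coarse index localizes at $Z$. We derive this theorem, in full generality, from a one-line inequality between operator norms. The inequality uses only the Weitzenböck formula, the Leibniz rule and the functional calculus.

## 1. Introduction

### Setting

Let $M$ be a complete Riemannian manifold, $S$ a Clifford bundle on $M$, and $D$ its Dirac operator, with Weitzenböck formula
$$D^2=\nabla^*\nabla+R .$$
The operator $D$ is essentially self-adjoint on $C_c^\infty(M;S)$ [HR, Proposition 10.2.11]. We also write $D$ for its closure in $H=L^2(M;S)$. Functions on $M$ act on $H$ by multiplication.

Let $Z\subseteq M$ be any subset. With $\varphi,\psi$ ranging over $C_c(M)$, a bounded operator $T$ on $H$

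- has *propagation at most $t$* if $\varphi T\psi=0$ whenever $d(\operatorname{supp}\varphi,\operatorname{supp}\psi)>t$;
- is *pseudolocal* if every $[T,\varphi]$ is compact;
- is *locally compact* if every $\varphi T$ and $T\varphi$ is compact;
- is *supported near $Z$* if, for some $r$, we have $\varphi T=T\varphi=0$ whenever $d(\operatorname{supp}\varphi,Z)>r$.

The algebras
$$D^*(M)\supseteq C^*(M)\supseteq C^*(Z\subseteq M)$$
are the norm closures of the finite propagation operators that are, respectively, pseudolocal, locally compact, and locally compact and supported near $Z$. The last two are ideals in the first, because a finite propagation operator enlarges supports by a bounded amount and closed balls in $M$ are compact.

A *normalizing function* is a continuous odd function $\chi\colon\mathbb R\to[-1,1]$ that tends to $\pm1$ at $\pm\infty$.

We use two textbook facts. Neither involves $R$ or $Z$, and both are proved in the appendix for completeness.

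**(F1) Leibniz rule.** A bounded real Lipschitz function $\varphi$ preserves $\operatorname{dom}D$. The commutator $[D,\varphi]$ is the Clifford multiplication $c(d\varphi)$, of norm at most $\operatorname{Lip}(\varphi)$. If $U\supseteq\operatorname{supp}\varphi$ is open and $u\in\operatorname{dom}D$, then $\varphi u$ is a graph-norm limit of sections in $C_c^\infty(U;S)$.

**(F2) Existence of the coarse index.** We have $f(D)\in C^*(M)$ for $f\in C_0(\mathbb R)$, and $\chi(D)\in D^*(M)$ for every normalizing function $\chi$.

Let $j$ be the parity of $\dim M$. As usual, $S$ is graded and $D$ is odd when $j=0$. A self-adjoint involution $F$ in a quotient $D^*(M)/I$, odd when $j=0$, has a class $[F]\in K_{j+1}(D^*(M)/I)$, which is natural in the ideal $I$. For $j=1$ it is the class of $(1+F)/2$. For $j=0$ it is the class of the component of $F$ from $H^+$ to $H^-$, after the usual fixed identification of $H^+$ with $H^-$.

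By (F2), $\chi(D)$ is such an involution modulo $C^*(M)$, independent of $\chi$. The *coarse index* is
$$\operatorname{Index}(D)=\partial[\chi(D)]\in K_j(C^*(M)),$$
where $\partial$ is the boundary map in $K$-theory.

### The theorem

**Theorem** (Roe [R2, Lemma 2.3 and Theorem 2.4]). *Suppose that $a>0$ and $R_x\ge a^2$ for all $x\notin Z$.*

1. *For every $f\in C_c(-a,a)$ we have $f(D)\in C^*(Z\subseteq M)$.*
2. *Let $\chi$ be a normalizing function with $\chi^2-1\in C_c(-a,a)$. Then $\chi(D)$ defines a self-adjoint involution in $D^*(M)/C^*(Z\subseteq M)$, independent of $\chi$. The localized index*
$$\operatorname{Index}_Z(D):=\partial[\chi(D)]\in K_j(C^*(Z\subseteq M))$$
*maps to $\operatorname{Index}(D)$ under the inclusion $C^*(Z\subseteq M)\to C^*(M)$.*

There is no bounded geometry hypothesis, no condition on $Z$, and no lower bound for $R$ on $Z$.

### Previous proofs

For compact $Z$ the result goes back to Gromov and Lawson [GL, §3]. The general case was announced in [R1, Proposition 3.11]. I know of two methods of proof, and both combine the curvature hypothesis with the wave equation.

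- **Roe [R2]** forms the Friedrichs extension $E$ of $D^2$ on a region away from $Z$ and compares $\cos(tD)$ with $\cos(t\sqrt E)$. Fourier inversion then gives an estimate for even functions with compactly supported Fourier transform. A second lemma treats odd functions, and an approximation argument gives part 1. Bunke and Ludewig [BL, §4.1] follow this proof in a more general setting.
- **Hanke, Pape and Schick [HPS, §3.2]** gave the simplest earlier proof that I know. It first appeared in Pape's thesis. It avoids the Friedrichs extension and therefore works for Hilbert $C^*$-modules. It still approximates by functions with compactly supported Fourier transform, and uses unit propagation speed to keep supports inside the region of positive curvature.

In special situations, resolvent estimates for a bounded transform of $D$ serve a similar purpose; see, for example, [XY] and [HW, §4.1].

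### What is new

The contribution of this note is the proof. We show directly that
$$\|\varphi f(D)\|\le \frac{\operatorname{Lip}(\varphi)}{a-b}\,\|f\|_\infty$$
when $f$ is supported in $[-b,b]\subset(-a,a)$ and $\varphi$ vanishes near $Z$. The theorem follows by letting $\varphi$ vary more and more slowly.

The estimate needs no wave operator, Fourier transform, approximation of $f$, resolvent or auxiliary self-adjoint extension. Finite propagation speed enters only through (F2), which is needed to define $\operatorname{Index}(D)$ and which the earlier proofs also use. The estimate also has an explicit constant, and it holds for discontinuous $f$.

The underlying device is classical. If $A$ is bounded below by $a$ and $\|B\|\le b<a$, then $(a-b)\|X\|\le\|AX-XB\|$. This is the estimate behind the $\sin\Theta$ theorem of Davis and Kahan [DK]. We apply it to $X=\varphi f(D)$. For a single eigensection it reduces to a familiar cutoff estimate in the style of Agmon [Ag]. To my knowledge it has not been used to prove Roe's theorem.

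## 2. The proof

Assume that $R_x\ge a^2$ for $x\notin Z$.

**Lemma.** *Let $0\le b<a$, and let $f$ be a bounded Borel function vanishing outside $[-b,b]$. Let $\varphi$ be a bounded real Lipschitz function on $M$ with support disjoint from $\overline Z$. Then*
$$\|\varphi f(D)\|\le \frac{\operatorname{Lip}(\varphi)}{a-b}\,\|f\|_\infty .$$

*Proof.* For $s\in C_c^\infty(M\setminus\overline Z;S)$, the Weitzenböck formula gives
$$\|Ds\|^2=\|\nabla s\|^2+\langle Rs,s\rangle\ge a^2\|s\|^2 .$$
By (F1), it follows that $a\|\varphi u\|\le\|D\varphi u\|$ for all $u\in\operatorname{dom}D$.

Put $T=f(D)$ and $B=h(D)$, where $h(\lambda)=\max\{-b,\min\{\lambda,b\}\}$. Then $\|B\|\le b$. Since $\lambda f(\lambda)=f(\lambda)h(\lambda)$, the operator $T$ maps $H$ into $\operatorname{dom}D$, and $DT=TB$. Therefore
$$
a\|\varphi T\|\;\le\;\|D\varphi T\|\;=\;\|\varphi TB+[D,\varphi]T\|\;\le\; b\|\varphi T\|+\operatorname{Lip}(\varphi)\|f\|_\infty . \tag{$*$}
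$$
Subtract the finite number $b\|\varphi T\|$ from both sides. ∎

*Proof of the Theorem.* Write $J=C^*(Z\subseteq M)$.

(1) For $r>0$, let
$$\varphi_r(x)=\min\{1,\ \max\{0,\ d(x,Z)/r-1\}\},$$
with $d(x,\emptyset)=\infty$. This function is $1/r$-Lipschitz. It vanishes where $d(x,Z)\le r$ and equals $1$ where $d(x,Z)\ge 2r$. By the Lemma, $\|\varphi_rf(D)\|=O(1/r)$, so
$$f(D)=\lim_{r\to\infty}(1-\varphi_r)f(D)\quad\text{in norm.}$$

If $K$ is locally compact with propagation at most $t$, then so is $(1-\varphi_r)K$, and this operator is supported within distance $2r+t$ of $Z$. Hence $(1-\varphi_r)C^*(M)\subseteq J$. Since $f(D)\in C^*(M)$ by (F2) and $J$ is closed, $f(D)\in J$.

(2) This formal step is the same as in [R2]. By (F2) we have $\chi(D)\in D^*(M)$, and by part 1 we have $\chi(D)^2-1\in J$. Two admissible functions $\chi$ differ by an element of $C_c(-a,a)$, so by part 1 they define the same involution in $D^*(M)/J$.

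The quotient map $D^*(M)/J\to D^*(M)/C^*(M)$ takes this involution to the one that defines $\operatorname{Index}(D)$. By naturality of the boundary map, $\operatorname{Index}_Z(D)$ maps to $\operatorname{Index}(D)$. ∎

## 3. Complements

Nothing in this section is needed for the theorem.

**Exponential decay.** Iterating $(*)$ improves the rate $O(1/r)$.

**Corollary.** *Suppose that $R\ge a^2$ outside $Z$. Let $0\le b<a$, and let $P$ be the spectral projection of $D$ for $[-b,b]$. Then for all $t>0$,*
$$\|1_{\{d(\cdot,Z)\ge t\}}P\|\le \exp\Big(1-\frac{(a-b)t}{e}\Big).$$

*Proof.* Call the left side $m(t)$, and put $\ell=e/(a-b)$. Let $\varphi$ be the function of $d(\cdot,Z)$ that equals $0$ up to distance $t$, equals $1$ from distance $t+\ell$ on, and is linear in between. Apply $(*)$ with $T=P$, keeping the commutator term. This gives
$$(a-b)\,m(t+\ell)\le(a-b)\|\varphi P\|\le\|c(d\varphi)P\|\le m(t)/\ell .$$
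Thus $m(t+\ell)\le m(t)/e$. Since $m\le1$ on $(0,\ell]$, the claim follows by induction. ∎

Exponential localization of spectral subspaces is well known in mathematical physics. There it is usually proved with a comparison operator and the Helffer–Sjöstrand formula; see [Gr].

**A weaker hypothesis.** Curvature was used only to obtain $\|Ds\|\ge a\|s\|$ for $s\in C_c^\infty(M\setminus\overline Z;S)$. The Lemma, Theorem and Corollary therefore hold under that assumption alone.

**Roe's applications.** The vanishing results and the relative index theorem in [R2, §§3–4] use the curvature hypothesis only through parts 1 and 2 of the Theorem. Section 2 can therefore replace [R2, §2] in those arguments as well.

## Appendix. The two textbook facts

This material is standard (compare [HR, Chapter 10]), and no novelty is claimed for it. It is included so that no lemma of [R2] is assumed.

**Proof of (F1).** Let $s\in C_c^\infty(M;S)$. Mollifying $\varphi$ near $\operatorname{supp}s$ gives smooth functions $\varphi_k$, supported in $U$, such that $\varphi_k\to\varphi$ and $d\varphi_k\to d\varphi$ in $L^2(\operatorname{supp}s)$. By the Leibniz rule for smooth functions, $\varphi_ks\to\varphi s$ in graph norm and
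$$D(\varphi s)=\varphi Ds+c(d\varphi)s .$$
Since $|d\varphi|\le\operatorname{Lip}(\varphi)$ almost everywhere, this identity shows that $s\mapsto\varphi s$ is continuous in graph norm. As $C_c^\infty(M;S)$ is a core for $D$, all the assertions extend to $\operatorname{dom}D$. ∎

**Proof of (F2).** *Step 1: the wave group.* Put $W_t=e^{itD}$. For a bounded real $L$-Lipschitz function $\varphi$, we claim that
$$\|[W_t,\varphi]\|\le L|t|,\qquad \|e^{\varphi}W_te^{-\varphi}\|\le e^{L|t|}. \tag{A}$$
Let $u\in\operatorname{dom}D$. The first bound follows by integrating
$$\tfrac{d}{dt}\,W_t\varphi W_{-t}u=iW_t\,c(d\varphi)\,W_{-t}u .$$
For the second, $v_t=e^\varphi W_tu$ satisfies $\dot v_t=i(D-c(d\varphi))v_t$. Since $D$ is symmetric, $\big|\frac d{dt}\|v_t\|^2\big|\le2L\|v_t\|^2$, and Gronwall's inequality applies.

Now let $K_0,K_1$ be compact sets with $d(K_0,K_1)\ge r>|t|$. Taking $\varphi=L\min\{d(\cdot,K_0),r\}$ in (A) gives
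$$\|1_{K_1}W_t1_{K_0}\|\le e^{L(|t|-r)} .$$
Letting $L\to\infty$ shows that $W_t$ has propagation at most $|t|$.

*Step 2: functions in $C_0(\mathbb R)$.* For $\varphi\in C_c^\infty(M)$, the local elliptic estimate shows that $\varphi(D\pm i)^{-1}$ maps $H$ boundedly into the Sobolev space of $H^1$ sections supported in $\operatorname{supp}\varphi$. It is therefore compact, by Rellich's theorem. Taking adjoints and uniform limits in $\varphi$, we see that $(D+i)^{-1}$ is locally compact.

Consider the operators
$$(1-e^{-N}W_N)(D+i)^{-1}=-i\int_0^Ne^{-t}W_t\,dt ,$$
where the integral is taken in the strong sense. They are locally compact, since the two factors on the left commute. By Step 1 they have propagation at most $N$. They converge in norm to $(D+i)^{-1}$ as $N\to\infty$, so $(D+i)^{-1}\in C^*(M)$. The function $(\lambda+i)^{-1}$ generates the $C^*$-algebra $C_0(\mathbb R)$, so $f(D)\in C^*(M)$ for all $f\in C_0(\mathbb R)$.

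*Step 3: normalizing functions.* For $\varepsilon>0$, the function
$$g_\varepsilon(\lambda)=\frac2\pi\int_0^\varepsilon\frac{\sin t\lambda}{t}\,dt$$
is continuous and tends to $\pm1$ at $\pm\infty$. For $u\in\operatorname{dom}D$ we have
$$g_\varepsilon(D)u=\frac2\pi\int_0^\varepsilon \frac{\sin(tD)u}{t}\,dt ,$$
with integrand bounded in norm by $\|Du\|$. By Step 1, $g_\varepsilon(D)$ has propagation at most $\varepsilon$, and $\|[g_\varepsilon(D),\varphi]\|\le\varepsilon\operatorname{Lip}(\varphi)$ for real $\varphi\in C_c^\infty(M)$.

Since $g_1-g_\varepsilon\in C_0(\mathbb R)$, Step 2 shows that $[g_1(D),\varphi]$ differs from $[g_\varepsilon(D),\varphi]$ by a compact operator. Letting $\varepsilon\to0$, we find that $[g_1(D),\varphi]$ is compact. By linearity and density, $g_1(D)$ is pseudolocal, so $g_1(D)\in D^*(M)$. Every normalizing function $\chi$ satisfies $\chi-g_1\in C_0(\mathbb R)$, and hence $\chi(D)\in D^*(M)$. ∎
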